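\documentclass[envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage[unicode=true,bookmarks=false]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PrA}{\mathop{\mathbf{PrA}}\nolimits}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\emb}{\preccurlyeq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Definable Embeddings of Linear Orders in Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that every $n$-dimensional linear order definable in $(\ZZ;<,+)$ embeds definably into the lexicographic ordering on $\ZZ^{n+1}$. This is optimal and answers a question of Pakhomov and Zapryagaev. We then determine when one definable linear order embeds definably into another: this relation is described by homomorphisms of finite labelled forests, is decidable, and is a well-quasi-order.
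\end{abstract}

\section{Introduction}

Presburger arithmetic $\PrA$, the first-order theory of $(\ZZ;<,+)$, is decidable \cite{presburger}. It has no definable pairing function, so the number of integers needed to represent an element of a definable set is an invariant of that set, its \emph{dimension} \cite{cluckers}. We study the linear orders whose domain and comparison relation are definable in $(\ZZ;<,+)$, and the definable embeddings between them. Products of orders are ordered lexicographically, and $[K]=\{0,\ldots,K-1\}$.

Pakhomov and Zapryagaev showed that definable orders are scattered, with Hausdorff rank bounded by the dimension \cite{pz20}. Zapryagaev represented the two-dimensional ones as suborders of lexicographic powers of $\ZZ$ \cite{z19}, and the general case followed.

\begin{theorem}[\cite{pz22}]\label{old}
For each definable linear order $L$ there are $m$ and a definable embedding of $L$ into $\ZZ^m$.
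\end{theorem}

The bound given in \cite{pz22} for orders of dimension $n$ is $m=(n+1)^2$, and that paper asks for the least bound $t(n)$. Our first result is that $t(n)=n+1$.

\begin{theorem}\label{main}
Every definable linear order of dimension $n$ embeds definably into $[K]\times\ZZ^n$ for some $K\in\NN$, and hence into $\ZZ^{n+1}$. The exponent $n+1$ cannot be lowered for any $n$. In every model $M\models\PrA$, both assertions hold for $M$-definable orders on subsets of $M^n$, $n\ge1$, with $M$ in place of $\ZZ$.
\end{theorem}

We also compute the least exponent for each individual order (Corollary~\ref{exact}). The proof does not use Theorem~\ref{old}.

Lexicographic powers are only one kind of target, and the rest of the paper treats an arbitrary one. Write $L\emb L'$ if $L$ embeds definably into $L'$, and $L\approx L'$ if $L\emb L'\emb L$. We show that the definable orders of dimension at most $n$ are, up to definable isomorphism, exactly those built from points by finite sums and at most $n$ nested sums of the forms
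\[
\sum_{x\in\NN},\qquad\sum_{x\in-\NN},\qquad\sum_{x=0}^{\ell},
\]
where $\ell$ is an affine function of the outer summation indices (Theorem~\ref{normal}). A \emph{pattern} is such an expression in which each $\ell$ is the absolute value of the index of an enclosing infinite sum. We regard a pattern $S$ as a finite labelled forest and denote the order it describes by $\Or(S)$. Homomorphisms of patterns are defined combinatorially in Section~6.

\begin{theorem}\label{class}
\begin{enumerate}
\item For each definable linear order $L$ there is a pattern $S$ of height at most $\dim L$ with $L\approx\Or(S)$.
\item For patterns $S$ and $T$, we have $\Or(S)\emb\Or(T)$ iff there is a homomorphism from $S$ to $T$.
\item Given formulas defining linear orders $L$ and $L'$, it is decidable whether $L\emb L'$.
\end{enumerate}
\end{theorem}

The relation $\emb$ depends on more than order type and dimension; see Example~\ref{example}. Nevertheless, it satisfies the analogue of Laver's theorem \cite{laver} that countable orders are well-quasi-ordered by embeddability.

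\begin{theorem}\label{wqo}
In any infinite sequence $L_1,L_2,\ldots$ of linear orders definable in $(\ZZ;<,+)$, of arbitrary dimensions, there are $i<j$ with $L_i\emb L_j$. The corresponding statement is false in every non-standard model of $\PrA$.
\end{theorem}

Theorem~\ref{main} is a counterpart of Ramakrishnan's bounds $2n+1$ for $o$-minimal groups and $n+1$ for $o$-minimal fields \cite{ramakrishnan}; see also \cite{onshuussteinhorn}. Patterns with only infinite sums are essentially finite sequences of Montalb\'an's finite signed trees, whose homomorphisms describe ordinary embeddability in finite rank \cite{montalban,marconemontalban}. The sums of variable finite length, and the condition that homomorphisms must satisfy on them, are specific to the definable setting.

Section~2 collects the facts on Presburger arithmetic that we use. In Section~3 we cut a definable order into intervals of smaller dimension, and in Section~4 we deduce Theorem~\ref{main}. Section~5 contains the normal forms. Theorems~\ref{class} and~\ref{wqo} are proved in Sections~6 and~7.

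\section{Presburger arithmetic}

Unless another model is named, ``definable'' refers to $(\ZZ;<,+)$. A family indexed by a definable set $P$ is definable if a single formula, with the index among its variables, defines all its members. We write $|x|$ for the maximum norm. The following facts are standard.
\begin{enumerate}[(P1),leftmargin=*]
\item Each formula is equivalent to a Boolean combination of linear inequalities and congruences \cite{presburger}.
\item Each definable family of non-empty sets has a definable choice function: among the elements of least norm, take the lexicographically first.
\item The domain of a definable function splits into finitely many definable sets, on each of which the function is affine with rational coefficients \cite{cluckers,pz20}.
\item An infinite definable set $A$ is in definable bijection with $\NN^n$ for exactly one $n=\dim A$ \cite{cluckers}; finite sets have dimension $0$. We have $\dim A\le n$ iff $A$ injects definably into $[K]\times\ZZ^n$ for some $K$.
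\end{enumerate}

\begin{definition}
A definable family $\langle A_p\mid p\in P\rangle$ has \emph{uniform dimension at most $n$} if for some $K$ there is a definable family of injections $A_p\to[K]\times\ZZ^n$.
\end{definition}

For $n=0$ this says that the cardinalities of the $A_p$ have a common finite bound. For $n\ge1$ one may take $K=1$, using the bijection $(k,x)\mapsto Kx+k$ from $[K]\times\ZZ$ to $\ZZ$.

\begin{lemma}\label{one}
Let $P\times\ZZ$ be divided into finitely many definable parts, and let $h\colon P\times\ZZ\to\ZZ^r$ be definable. There are $D,K\ge1$ and a finite set $V\subseteq\ZZ^r$ such that, for each $p\in P$, the line $\ZZ$ splits into at most $K$ intervals $J$ with the following property. For every $a\in J$ there is $v\in V$ such that the points $(p,a+Di)$ with $a+Di\in J$ all lie in one part and satisfy
\[
h(p,a+Di)=h(p,a)+iv.
\]
\end{lemma}
\begin{proof}
By (P3), refine the parts so that $h$ is affine on each. Describe the new parts as in (P1), and let $D$ be a common multiple of the moduli and of the denominators in the affine functions. For fixed $p$, each inequality changes its truth value at most once along $\ZZ$. Cut $\ZZ$ at these places. All atomic formulas are then constant along the indicated progressions, and $v$ is $D$ times the coefficient vector of the last variable in the relevant affine function.
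\qed\end{proof}

For fixed $D,K,V$ the conclusion is first-order. Hence it holds, with standard $D,K,V$, for functions definable with parameters in any model of $\PrA$.

\section{Definable walks}

Throughout this section $\langle L_p\mid p\in P\rangle$ is a definable family of linear orders on subsets of $\ZZ^n$, $n\ge1$. The idea of cutting $L_p$ along a definable sequence with bounded steps comes from \cite{pz22}, where the resulting intervals are measured by degrees of counting functions. We show that they lie in boundedly many hyperplanes, and we let the sequence run to infinity, so that finite and infinite orders are handled in the same step.

Fix formulas $\delta(p,y)$ and $\theta(p,x,y)$ as in (P1) that express $y\in L_p$ and $x<_p y$. Let $D$ be a common multiple of their moduli. List the inequalities of $\delta$, and those inequalities of $\theta$ in which $x$ does not occur, as
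\begin{equation}\label{ineq}
\mu_j(y)\le\nu_j(p),\qquad 1\le j\le q,
\end{equation}
with $\mu_j$ linear and $\nu_j$ affine.

\begin{definition}
Two points of $L_p$ lie in the same \emph{cell} if they are congruent modulo $D$ in each coordinate and satisfy the same inequalities from \eqref{ineq}.
\end{definition}

A cell is specified by $p$ and one of finitely many lists of residues and truth values, so the cells form a definable family. Since this list determines the truth of $\delta$, a cell contains every point of $\ZZ^n$ with the given list.

\begin{lemma}\label{hyperplanes}
Fix $N$. The intervals $[b,c]$ of the orders $L_p$, where $b\le_p c$ lie in one cell and $|b-c|\le N$, form a family of uniform dimension at most $n-1$.
\end{lemma}
\begin{proof}
If $b\le_p x<_p c$, then $\theta(p,x,c)$ is true and $\theta(p,x,b)$ is false. Take the first atomic subformula of $\theta$ with different truth values at these two tuples. As $b$ and $c$ lie in one cell, it is an inequality $\lambda(x)+\mu(y)\le\nu(p)$ with $\lambda\ne0$. The integer $d=\lambda(x)+\mu(b)-\nu(p)$ satisfies $|d|\le|\mu(b-c)|$, so it ranges over a fixed finite set.

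Given $p$ and $b$, the point $x$ is determined by the inequality, the number $d$, and the $n-1$ coordinates left after deleting a coordinate that occurs in $\lambda$. Adding one label for the point $c$, we obtain the required injections.
\qed\end{proof}

\begin{lemma}\label{walks}
There are $N$ and definable families of sequences $w^+,w^-\colon\NN\to X$, indexed by $p\in P$ and the cells $X$ of $L_p$, such that $w^+(0)=w^-(0)$, consecutive terms are at distance at most $N$, the range of $w^+$ is cofinal in $X$, and the range of $w^-$ is coinitial in $X$.
\end{lemma}
\begin{proof}
Choose a point $a\in X$ definably. We construct $w^+$ starting at $a$; the construction of $w^-$ is symmetric.

Let $h(s)$ be the $<_p$-greatest element of $\{a\}\cup\{y\in X\mid|y|\le s\}$. Apply Lemma~\ref{one} to $h$, with $p$ and $X$ as parameters, and consider the interval that is unbounded above. It gives a ray $\{c+iv\mid i\in\NN\}$ contained in $X$ and cofinal in $X$. Here $v$, possibly zero, belongs to a finite set $V$ independent of $p$ and $X$.

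To join $a$ to $c$ we use sign-compatible decompositions, as in the theory of Graver bases \cite{graver}. By Gordan's lemma, the lattice points of a rational polyhedral cone form a finitely generated monoid. This applies to
\[
\Gamma_\eta=\{u\in D\ZZ^n\mid \eta_j\mu_j(u)\ge0\text{ for all }j\},\qquad\eta\in\{1,-1\}^q.
\]
Let $v_1,\ldots,v_m$ list generators of all these monoids. Choose $\eta$ with $c-a\in\Gamma_\eta$ and write $c-a=\sum k_iv_i$, where $k_i\in\NN$ and only generators of $\Gamma_\eta$ have non-zero coefficients. Starting at $a$, make $k_1$ steps by $v_1$, then $k_2$ steps by $v_2$, and so on. Residues modulo $D$ do not change, and each $\mu_j$ moves monotonically from $\mu_j(a)$ to $\mu_j(c)$. So this walk stays in $X$. Continue it from $c$ by steps $v$.

The $i$-th term of the walk is a definable function of $a,k_1,\ldots,k_m,v,i$. Thus it is a first-order property of $(k_1,\ldots,k_m,v)\in\NN^m\times V$ that the walk stays in $X$ and is cofinal there. We have shown that such a tuple exists, and (P2) selects one.
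\qed\end{proof}

\begin{lemma}\label{step}
For some $K$ there is a definable family of weakly increasing maps $G_p\colon L_p\to[K]\times\ZZ$ whose fibres form a family of uniform dimension at most $n-1$.
\end{lemma}
\begin{proof}
For a cell $X$, let $H_X$ be its convex hull in the order $L_p$. With $w^\pm$ as in Lemma~\ref{walks} and $a=w^\pm(0)$, define a weakly increasing map $g_X\colon H_X\to\ZZ$ by
\[
g_X(x)=\begin{cases}
\phantom{-}\min\{i\mid x\le_p w^+(i)\}&\text{if }a\le_p x,\\
-\min\{i\mid w^-(i)\le_p x\}&\text{if }x\le_p a.
\end{cases}
\]
The fibre over $0$ is $\{a\}$. Any other fibre lies between two consecutive terms of one of the walks, so Lemma~\ref{hyperplanes} applies to it.

Let $\sigma_X(x)$ be $0$, $1$ or $2$ according as $x$ is below, in, or above $H_X$, and put $\sigma=\sum_X\sigma_X$. The summands are weakly increasing and bounded in number. Hence $\sigma$ is weakly increasing with values in a fixed $[K]$, and each $\sigma_X$ is constant on each fibre of $\sigma$. Since the hulls cover $L_p$, every fibre of $\sigma$ is contained in some hull $H_X$. Choose such an $X$ definably for each fibre, and on that fibre put $G_p(x)=(\sigma(x),g_X(x))$.
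\qed\end{proof}

\section{Embeddability into lexicographic powers}

We prove the upper bound of Theorem~\ref{main} for families.

\begin{theorem}\label{family}
If a definable family of linear orders $\langle L_p\mid p\in P\rangle$ has uniform dimension at most $n$, then for some $K$ there is a definable family of embeddings $L_p\to[K]\times\ZZ^n$.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=0$ the cardinalities are bounded, so the map sending a point to the number of its predecessors is definable.

For $n\ge1$ we may assume $L_p\subseteq\ZZ^n$. Take $G_p$ from Lemma~\ref{step}. By the induction hypothesis, its fibres embed into some $[K']\times\ZZ^{n-1}$, uniformly in $p$ and the value of $G_p$. Together with $G_p$ this gives embeddings
\[
L_p\to[K]\times\ZZ\times[K']\times\ZZ^{n-1}.
\]
Finally, $(z,k)\mapsto K'z+k$ is an order isomorphism from $\ZZ\times[K']$ to $\ZZ$.
\qed\end{proof}

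\noindent\emph{Proof of Theorem~\ref{main}.}
The upper bound is Theorem~\ref{family} for a family with one member. For the lower bound, a well-ordered subset of $\ZZ^n$ has type at most $\omega^n$. This follows by induction, because for $n\ge1$ it is a sum, of length at most $\omega$, of well-ordered subsets of $\ZZ^{n-1}$. Hence the $n$-dimensional order $\NN^n+1$ does not embed into $\ZZ^n$ at all.

Now let $L$ be an order on a subset of $M^n$, defined with a parameter tuple. In $\ZZ$, apply Theorem~\ref{family} to the family of all instances of the same formulas that define linear orders. The conclusion is a first-order sentence, so it holds in $M$ and applies to $L$. For the lower bound, define $\NN^n+1$ on a subset of $\ZZ^n$. If the same definition gave in $M$ an order with an $M$-definable embedding into $M^n$, then quantifying over the parameters of that embedding would give an embedding in $\ZZ$.
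\qed

\begin{corollary}\label{exact}
Let $k\ge1$. A definable linear order $L$ embeds definably into $\ZZ^k$ iff $\dim L\le k$ and every closed interval $[a,b]$ of $L$ has dimension less than $k$.
\end{corollary}
\begin{proof}
On a closed interval of $\ZZ^k$ the first coordinate takes finitely many values, so the conditions are necessary.

Conversely, assume them, with $L$ non-empty, and embed $L$ into $[K]\times\ZZ^k$. Choose $a\le_L b$ such that the coordinate in $[K]$ is least possible at $a$ and greatest possible at $b$. The part of $L$ below $a$ embeds into $\ZZ^k$ with first coordinate bounded above. The part above $b$ embeds with first coordinate bounded below. By Theorem~\ref{main}, $[a,b]$ embeds into some $[K']\times\ZZ^{k-1}$. Translate the first coordinates of these three embeddings so that their images follow one another.
\qed\end{proof}

\section{Normal forms}

We describe nested sums by forests. We write $v\sqsubset u$ if $v$ is a proper ancestor of $u$, and $v\sqsubseteq u$ if equality is allowed.

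\begin{definition}
A \emph{scheme} is a finite forest in which the roots, and the children of each node, are linearly ordered. Nodes other than leaves are called \emph{loops}. Each loop $u$ carries a variable $x_u$ and a \emph{range}, and is of one of three kinds:
\begin{enumerate}
\item \emph{ascending}, with range $\NN$ and sign $\epsilon_u=1$;
\item \emph{descending}, with range $-\NN$ and sign $\epsilon_u=-1$;
\item \emph{finite}, with range $[0,\ell_u]$ and sign $\epsilon_u=0$, where $\ell_u$ is an affine form with integer coefficients in the variables $x_v$, $v\sqsubset u$.
\end{enumerate}
Loops of the first two kinds are \emph{infinite}. An \emph{assignment for a node $u$} gives each $x_v$, $v\sqsubset u$, a value in its range. We require $\ell_u\ge0$ on all assignments for $u$, so that every range contains $0$. The \emph{height} of a scheme is the largest number of loops on a branch.
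\end{definition}

For an assignment $\bar x$ for $u$, define the \emph{component} $\Or(u,\bar x)$ as follows. If $u$ is a leaf, it is a point. If $u$ is a loop with children $v_1,\ldots,v_r$, it is the sum, over $t$ in the range of $u$, of the \emph{blocks}
\[
\Bl(u,\bar x,t)=\Or(v_1,\bar x^\frown t)+\cdots+\Or(v_r,\bar x^\frown t).
\]
The order $\Or(S)$ of a scheme $S$ is the sum of the components at its roots.

A point of $\Or(S)$ is thus a leaf together with an assignment for it. If $u_1\sqsubset\cdots\sqsubset u_m$ are the ancestors of the leaf, we code the point by
\begin{equation}\label{code}
(c_0,x_1,c_1,\ldots,x_m,c_m).
\end{equation}
Here $c_0\ge1$ is the number of the tree, $x_i$ is the value of $x_{u_i}$, and $c_i\ge1$ is the number of the child of $u_i$ on the branch. After padding with zeros, codes are ordered lexicographically. So $\Or(S)$ is definable, its dimension is at most the height of $S$, and its components and blocks are convex.

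\begin{theorem}\label{normal}
A definable linear order has dimension at most $n$ iff it is definably isomorphic to $\Or(S)$ for a scheme $S$ of height at most $n$.
\end{theorem}
\begin{proof}
Only the forward direction remains. A \emph{scheme over $P$} is a scheme in which the constant terms of the forms $\ell_u$ are definable functions of $p\in P$. By Theorem~\ref{main} it suffices to prove the following by induction on $n$: for any definable family of suborders $L_p\subseteq[K]\times\ZZ^n$, the set $P$ has a finite definable partition such that, on each part, the $L_p$ are uniformly definably isomorphic to the orders given by one scheme of height at most $n$ over that part.

For $n=0$, partition $P$ by the cardinality of $L_p$ and use a list of leaves. Let $n\ge1$. As schemes can be concatenated, we may assume $L_p\subseteq\ZZ\times\ZZ^{n-1}$. Then $L_p=\sum_{t\in\ZZ}L_{p,t}$, where $L_{p,t}\subseteq\ZZ^{n-1}$ are the sections. The induction hypothesis gives a partition of $P\times\ZZ$ and a scheme over each part. Let $h(p,t)$ list the constant terms of all these schemes, each extended by $0$ outside its part, and apply Lemma~\ref{one}.

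Subdivide the resulting intervals, keeping their number bounded, so that each is a singleton or has the form
\[
\{a+Di+r\mid i\in I,\ 0\le r<D\},\qquad I=\NN,\ -\NN\text{ or }[0,e],\quad e\ge0.
\]
On an interval of the latter form, the part containing $(p,a+Di+r)$ does not depend on $i$, and $h(p,a+Di+r)=h(p,a+r)+iv_r$ with $v_r\in V$. By (P2), the intervals and all these data can be chosen definably in $p$. Partition $P$ so that the number and forms of the intervals, the parts involved, and the vectors $v_r$ are constant.

A singleton $\{t\}$ now contributes the scheme for $L_{p,t}$, with $t$ a definable function of $p$. Any other interval contributes a new loop with variable $i$ and range $I$. Below this loop we put, in order, the schemes for $L_{p,a+Di+r}$, $0\le r<D$, omitting the loop if all are empty. Their constant terms $h(p,a+r)+iv_r$ have the permitted form. Concatenating the contributions gives the required scheme.
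\qed\end{proof}

\begin{definition}
A \emph{pattern} is a scheme in which each finite loop $u$ has range $[0,|x_{b(u)}|]$ for an infinite loop $b(u)\sqsubset u$.
\end{definition}

Note that $|x_b|=\epsilon_bx_b$ is affine, and that no root of a pattern is a finite loop. To pass from schemes to patterns, we compare each form with a single variable. For an infinite loop $b$, let
\[
s_b=1+\sum\{|x_v|\mid v\sqsubseteq b,\ v\text{ infinite}\}.
\]
Call an assignment \emph{central} if $\ell_v/3\le x_v\le2\ell_v/3$ for every finite loop $v$ to which it gives a value.

\begin{lemma}\label{scale}
Consider a scheme in which no form $\ell_v$ is constant. Let $u$ be a node, and let $\ell$ be a non-constant affine form in the variables $x_v$, $v\sqsubset u$, that is non-negative on all assignments for $u$. Then $\ell$ is unbounded on these assignments. Moreover, there are an infinite loop $b\sqsubset u$ and $c,C>0$ such that $\ell\le Cs_b$ on all assignments for $u$, and $\ell\ge c|x_b|$ on the central ones.
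\end{lemma}
\begin{proof}
We use induction on the depth of $u$. Let $v$ be its parent and write $\ell=\alpha x_v+\ell'$. Setting $x_v=0$ shows that $\ell'\ge0$ on assignments for $v$. If $\alpha=0$, apply the induction hypothesis to $v$. So let $\alpha\ne0$.

Suppose $v$ is infinite. Non-negativity gives $\ell=|\alpha||x_v|+\ell'$, so $\ell$ is unbounded and the lower estimate holds with $b=v$. For each finite $z\sqsubset v$, the induction hypothesis gives $0\le x_z\le\ell_z=O(s_v)$. Hence $\ell=O(s_v)$.

Suppose $v$ is finite. The values of $\ell$ at the ends of the range of $v$ are the non-negative forms $\ell'$ and $\ell''=\ell'+\alpha\ell_v$. Put $m=\ell'+\ell''$. Since $m\ge|\alpha|\ell_v$ and $\ell_v$ is unbounded by induction, $m$ is unbounded and non-constant. In particular $\ell$ is unbounded. As $\ell$ is a convex combination of $\ell'$ and $\ell''$, we have $\ell\le m$ always, and $\ell\ge m/3$ on central assignments. Now apply the induction hypothesis to $v$ and $m$.
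\qed\end{proof}

\begin{lemma}\label{pattern}
For each scheme $S$ there is a pattern $S^\circ$, of no greater height, with $\Or(S)\approx\Or(S^\circ)$.
\end{lemma}
\begin{proof}
If $\ell_u$ is a constant $d$, replace the subtree at $u$ by $d+1$ copies of the list of subtrees at its children, substituting $0,\ldots,d$ for $x_u$. Doing this from the roots downwards, we may assume that no $\ell_u$ is constant.

For each finite loop $u$, let $b(u)$ be given by Lemma~\ref{scale} for $\ell_u$. This defines a pattern $S^\circ$ on the same forest; call its variables $y_u$. Choose $c$ and $C$ that work for all $u$, with $C\in\NN$ and $cC\ge3$. Both embeddings will keep the leaf and change only the assignment.

To map $\Or(S)$ into $\Or(S^\circ)$, put $y_u=\epsilon_uCs_u(\bar x)$ for infinite $u$ and $y_u=x_u$ for finite $u$. The ranges are respected, since $x_u\le\ell_u\le Cs_{b(u)}=|y_{b(u)}|$ for finite $u$.

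To map $\Or(S^\circ)$ into $\Or(S)$, put successively
\[
x_u=C(y_u+\epsilon_u)\ \text{ for infinite }u,\qquad
x_u=\lceil\ell_u(\bar x)/3\rceil+y_u\ \text{ for finite }u.
\]
These values form a central assignment. Indeed, if those above a finite loop $u$ do, then $\ell_u(\bar x)\ge cC(|y_{b(u)}|+1)\ge3(y_u+1)$, whence $\ell_u/3\le x_u\le2\ell_u/3$.

In both maps, the new value at $u$ depends only on the old values at $u$ and its ancestors, and is strictly increasing in the old value at $u$. So both preserve the lexicographic order of codes.
\qed\end{proof}

\section{Embeddability between definable orders}

\begin{definition}
Let $S$ and $T$ be patterns, with trees $S_1,\ldots,S_r$ and $T_1,\ldots,T_s$, and let $\rho_i$ be the root of $S_i$. A \emph{homomorphism} is a map $\phi$, not necessarily injective, from the nodes of $S$ to the nodes of $T$ such that:
\begin{enumerate}[(H1),leftmargin=*]
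\item leaves go to leaves, and $u\sqsubset v$ implies $\phi(u)\sqsubset\phi(v)$;
\item ascending loops go to ascending loops, and descending loops to descending loops;
\item if $u$ and $\phi(u)$ are both finite loops, then $\phi(b(u))\sqsubseteq b(\phi(u))$;
\item if $\phi(\rho_i)\in T_{j_i}$, then $j_1\le\cdots\le j_r$; and if $j_i=j_{i+1}$, then $\phi(\rho_i)$ is a non-root or a descending root, and $\phi(\rho_{i+1})$ is a non-root or an ascending root.
\end{enumerate}
\end{definition}

A finite loop may go to a loop of any kind. Condition (H3) says that a finite sum of length $|x|$ cannot be fitted into a finite sum whose length was fixed before the image of $x$ was chosen.

\begin{lemma}\label{sufficient}
If there is a homomorphism $\phi$ from $S$ to $T$, then $\Or(S)\emb\Or(T)$.
\end{lemma}
\begin{proof}
Let $K$ exceed the number of nodes of $S$. Consider a point of $\Or(S)$ with leaf $\lambda$, loops $u_1\sqsubset\cdots\sqsubset u_m$ and code \eqref{code}. Put $\sigma_i=1+|x_1|+\cdots+|x_i|$. Its image will have leaf $\phi(\lambda)$. For a loop $w\sqsubset\phi(\lambda)$, let $i$ be the number of indices $j$ with $\phi(u_j)\sqsubset w$, and give the variable of $w$ the value
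\[
y_w=\begin{cases}
5K\epsilon_w\sigma_i+Kx_{i+1}+c_{i+1}&\text{if }w=\phi(u_{i+1}),\\
3K\epsilon_w\sigma_i+|\epsilon_w|c_0&\text{otherwise.}
\end{cases}
\]
This rule is definable. We check that it respects the ranges.

Let $w$ be infinite. If $w=\phi(u_{i+1})$ with $u_{i+1}$ infinite, then the signs agree by (H2), and $\epsilon_wy_w\ge K\sigma_{i+1}$. In the other cases $\epsilon_wy_w\ge K\sigma_i$; for $w=\phi(u_{i+1})$ with $u_{i+1}$ finite this uses $|x_{i+1}|\le\sigma_i$. Thus $y_w$ has the correct sign, and
\begin{equation}\label{room}
|y_w|\ge K(1+|x_j|)\quad\text{whenever $u_j$ is infinite and $\phi(u_j)\sqsubseteq w$.}
\end{equation}
Let $w$ be finite. Either $y_w=0$, or $w=\phi(u_{i+1})$ and $u_{i+1}$ is finite by (H2). In the second case write $b(u_{i+1})=u_j$. By (H3) and \eqref{room},
\[
0\le y_w\le K(1+x_{i+1})\le K(1+|x_j|)\le|y_{b(w)}|.
\]

Next we check that the order is preserved. Suppose the codes of two points of one $\Or(S_i)$ first differ in the pair $(x_j,c_j)$. Both image branches pass through $\phi(u_j)$ and have the same values above it. Their values at $\phi(u_j)$ are a common constant plus $Kx_j+c_j$, which is strictly increasing in $(x_j,c_j)$.

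Finally, take points of $\Or(S_i)$ and $\Or(S_{i'})$ with $i<i'$. By (H4) we need only consider the case $j_i=j_{i'}$. The root $w$ of that tree is then an infinite loop, again by (H4). If $w\ne\phi(\rho_i)$, the first point has $y_w=3K\epsilon_w+i$, which lies in $(-4K,4K)$; likewise for $i'$. If $w=\phi(\rho_i)$, then $w$ is descending and the first point has $y_w<-4K$. If $w=\phi(\rho_{i'})$, then $w$ is ascending and the second point has $y_w>5K$. In all cases the first value of $y_w$ is smaller than the second.
\qed\end{proof}

\begin{lemma}\label{necessary}
If $\Or(S)\emb\Or(T)$, then there is a homomorphism from $S$ to $T$.
\end{lemma}
\begin{proof}
Let $f$ be a definable embedding. We interpret $f$, the orders, the ranges and the assignments in an $\omega$-saturated elementary extension $M$ of $(\ZZ;<,+)$. The words ``finitely many'' and the set $\NN$ keep their standard meaning. Definable convex subsets of $M$ are intervals.

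Proceeding from the roots of $S$ downwards, we choose $\phi(u)$ for each node $u$. For a loop $u$ we also choose a value $t_u$ in its range and an assignment $\bar y^u$ for $\phi(u)$. Write $\bar x^u$ for the assignment consisting of the $t_v$, $v\sqsubset u$. We maintain the following conditions for each loop $u$.
\begin{enumerate}[(a)]
\item $f$ maps $\Bl(u,\bar x^u,t_u)$ into finitely many blocks of $\Or(\phi(u),\bar y^u)$.
\item If $v\sqsubset u$, then $\phi(v)\sqsubset\phi(u)$ and $\bar y^u$ extends $\bar y^v$.
\item If $u$ is infinite, then $|t_u|>k(1+|\bar y^u|)$ for all $k\in\NN$.
\end{enumerate}

Suppose the ancestors of $u$ have been treated. Then $f$ maps $\Or(u,\bar x^u)$ into a finite union of components, which we call \emph{initial}. For a root $u$ they are the $\Or(T_j)$. For a node with parent $v$ they are the components at children of $\phi(v)$ that make up the blocks in (a). If $u$ is a leaf, let $\phi(u)$ be the leaf of the image of the point $\Or(u,\bar x^u)$. From now on $u$ is a loop, and $\Bl_t=\Bl(u,\bar x^u,t)$.

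\smallskip\noindent\emph{Choosing $\phi(u)$.}
Call a subinterval $J$ of the range of $u$ \emph{large} if either $u$ is infinite and $J$ is unbounded in $M$, or $u$ is finite and some standard multiple of the length of $J$ is at least $|t_{b(u)}|$. The whole range is large, and by (c) large intervals are infinite. Removing finitely many points at the ends preserves largeness. When a large interval is split into finitely many intervals, one of them is large.

Say that a component of $\Or(T)$ \emph{catches $u$ on $J$} if $J$ is large and the component contains $f(\Bl_t)$ for all $t\in J$. Choose $e(t)\in\Bl_t$ definably in $t$. We use the following observation.
\begin{quote}
$(*)$ If $f(e(t))$ lies in a fixed finite union of disjoint components for all $t$ in a large interval, then one of these components catches $u$ on some interval.
\end{quote}
Indeed, $f\circ e$ is increasing, so the preimages of the components are intervals, and one is large. Remove its endpoints. For the remaining $t$, the block $\Bl_t$ lies between $e(t-1)$ and $e(t+1)$, and convexity of the component proves $(*)$.

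By $(*)$, some initial component catches $u$. Among the components contained in it that catch $u$, choose $\Or(w,\bar y)$ with $w$ of greatest depth, and let $J$ be a corresponding interval. Since $f$ is injective, $w$ is a loop. Put $\phi(u)=w$ and $\bar y^u=\bar y$. Condition (b) holds.

\smallskip\noindent\emph{Checking (H2) and (H3).}
For $t\in J$, let $g(t)$ be the index of the block of $\Or(w,\bar y)$ containing $f(e(t))$. The function $g$ is weakly increasing and $M$-definable. By Lemma~\ref{one}, after passing to a large subinterval we have $a\in J$ and standard $D\ge1$, $d\ge0$ such that
\begin{equation}\label{slope}
g(a+Di)=g(a)+di\qquad\text{whenever }i\in M,\ a+Di\in J.
\end{equation}
If $d=0$, monotonicity makes $g$ constant on a large subinterval. The corresponding block is a finite union of components at children of $w$. By $(*)$ one of them catches $u$, contrary to the choice of $w$. So $d\ge1$.

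If $u$ is ascending, \eqref{slope} shows that $g$ is unbounded above in $M$, so $w$ is ascending. The descending case is symmetric. This proves (H2).

If $u$ and $w$ are finite, $g$ takes values in $[0,|y_{b(w)}|]$. By \eqref{slope}, $J$ has length at most $D(|y_{b(w)}|+2)$. As $J$ is large,
\[
|t_{b(u)}|\le k(1+|y_{b(w)}|)\quad\text{for some }k\in\NN.
\]
The nodes $b(w)$ and $\phi(b(u))$ are ancestors of $w$, hence comparable. If $b(w)\sqsubset\phi(b(u))$, then by (b) the value $y_{b(w)}$ is an entry of $\bar y^{b(u)}$, and the last inequality contradicts (c) for $b(u)$. This proves (H3).

\smallskip\noindent\emph{Choosing $t_u$.}
Take $t_u$ in the progression of \eqref{slope} with $t_u\pm D\in J$. If $u$ is infinite, saturation lets us satisfy (c) as well. The block $\Bl_{t_u}$ lies between $e(t_u-D)$ and $e(t_u+D)$. So its image lies in the $2d+1$ blocks with indices from $g(t_u)-d$ to $g(t_u)+d$. This gives (a) and completes the recursion. Condition (H1) holds by construction.

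\smallskip\noindent\emph{Checking (H4).}
Some point of $\Or(S_i)$ is mapped into $\Or(T_{j_i})$, so the $j_i$ are weakly increasing. Suppose $j_i=j_{i+1}=j$. Then $\Or(T_j)$ has more than one point, so the root of $T_j$ is an infinite loop. Suppose it is ascending and equals $\phi(\rho_i)$. Then $\rho_i$ is a loop and a root, hence infinite, and it is ascending by (H2). By \eqref{slope}, the image of $\Or(S_i)$ contains a cofinal subset of $\Or(T_j)$. No point of $\Or(S_{i+1})$ can then be mapped into $\Or(T_j)$, a contradiction. The condition on $\phi(\rho_{i+1})$ is symmetric.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{class}.}
Part~1 follows from Theorem~\ref{normal} and Lemma~\ref{pattern}, and part~2 from Lemmas~\ref{sufficient} and~\ref{necessary}. For part~3, enumerate patterns $S$ and pairs of formulas until the decision procedure for $\PrA$ confirms that the formulas define embeddings between $L$ and $\Or(S)$ in both directions. By part~1 the search stops. Find a pattern $T$ for $L'$ in the same way, and test the finitely many maps from $S$ to $T$.
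\qed

\begin{corollary}
For each $n$ there is a finite list of definable orders such that every definable linear order of dimension at most $n$ is $\approx$-equivalent to a finite sum of orders from the list.
\end{corollary}
\begin{proof}
Suppose two children of a loop in a pattern carry identical subtrees, including the values of $b$. Deleting one of them gives a pattern with homomorphisms to and from the original. Once all such repetitions are removed, only finitely many trees of height at most $n$ are possible, by induction from the leaves upwards.
\qed\end{proof}

\begin{example}\label{example}
The orders
\[
A=\sum_{x\in\NN}\sum_{y\in\NN}\sum_{z=0}^{x}1,\qquad
B=\sum_{x\in\NN}\sum_{y\in\NN}\sum_{z=0}^{y}1
\]
both have type $\omega^2$ and dimension $3$. Between their patterns, (H1) allows only the map that matches nodes of equal depth. It satisfies (H3) from $A$ to $B$ but not from $B$ to $A$. So $A\emb B$ and $B\not\emb A$.
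\end{example}

\section{Well-quasi-ordering}

A sequence $q_1,q_2,\ldots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $q_i\le q_j$. A \emph{well-quasi-order} is a quasi-order without infinite bad sequences. We use two classical theorems about labels from a well-quasi-order. Finite words are well-quasi-ordered by the existence of a strictly increasing map of positions that sends each label to a greater or equal one (Higman \cite{higman}). The same holds for finite rooted trees and maps preserving $\sqsubset$ (Kruskal \cite{kruskal}).

Write $S\le T$ if there is a homomorphism of patterns from $S$ to $T$. By Theorem~\ref{class} this is a quasi-order. Kruskal's theorem does not apply to it directly, because (H3) relates different nodes. We therefore move this information into the labels.

A \emph{path} is a pattern with exactly one leaf. For a loop $v$ of a pattern, let $\pi(v)$ be the path consisting of $v$, its ancestors, and a new leaf below $v$. Label leaves, ascending loops and descending loops by three symbols, each comparable only with itself. Label a finite loop $u$ by the path $\pi(b(u))$, and compare paths by $\le$.

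\begin{lemma}\label{lift}
Let $S$ and $T$ be patterns with one tree each. Suppose a map $\psi\colon S\to T$ preserves $\sqsubset$ and sends each node to a node with a greater or equal label. Then $S\le T$.
\end{lemma}
\begin{proof}
Condition (H4) is vacuous. We define $\phi(u)\sqsubseteq\psi(u)$ from the root downwards. For leaves put $\phi(u)=\psi(u)$. For a loop $u$, call a loop $w$ of $T$ \emph{admissible} if setting $\phi(u)=w$ would satisfy (H1)--(H3) together with the values already chosen on the ancestors of $u$. Let $\phi(u)$ be the admissible $w\sqsubseteq\psi(u)$ nearest to the root. To see that it exists, we show that $\psi(u)$ is admissible.

Conditions (H1) and (H2) are immediate. Suppose $u$, and hence $\psi(u)$, is finite. Comparing their labels gives a homomorphism $\theta$ from $\pi(b(u))$ to $\pi(b(\psi(u)))$. We prove $\phi(v)\sqsubseteq\theta(v)$ for all $v\sqsubseteq b(u)$, by induction on the depth of $v$.

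The node $\theta(v)$ is admissible for $v$. Indeed, for $z\sqsubset v$ we have $\phi(z)\sqsubseteq\theta(z)\sqsubset\theta(v)$. Condition (H2) holds for $\theta$. If $v$ and $\theta(v)$ are finite, then $\phi(b(v))\sqsubseteq\theta(b(v))\sqsubseteq b(\theta(v))$. Now $\theta(v)$ and $\phi(v)$ are both ancestors of $\psi(u)$, so they are comparable, and the choice of $\phi(v)$ excludes $\theta(v)\sqsubset\phi(v)$. This completes the induction.

In particular $\phi(b(u))\sqsubseteq\theta(b(u))\sqsubseteq b(\psi(u))$, which is (H3).
\qed\end{proof}

\begin{lemma}\label{paths}
Paths are well-quasi-ordered by $\le$.
\end{lemma}
\begin{proof}
We use the minimal bad sequence argument of Nash-Williams \cite{nashwilliams}. Suppose there is an infinite bad sequence. Choose one, $\pi_1,\pi_2,\ldots$, in which each $\pi_m$ has the least height possible given its predecessors. Let $Q$ be the set of labels of finite loops in these paths. A label $\beta$ occurring in $\pi_m$ has smaller height than $\pi_m$ and satisfies $\beta\le\pi_m$.

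Suppose $\beta_1,\beta_2,\ldots$ is bad in $Q$, with $\beta_k$ occurring in $\pi_{m_k}$. Discarding initial terms, we may assume $m_1\le m_k$ for all $k$. Then $\pi_1,\ldots,\pi_{m_1-1},\beta_1,\beta_2,\ldots$ is bad, since $\pi_i\le\beta_k$ would imply $\pi_i\le\pi_{m_k}$. This contradicts the choice of $\pi_{m_1}$.

So $Q$ is well-quasi-ordered, and remains so when the three symbols are added. Apply Higman's theorem to the words of labels of the $\pi_m$. By Lemma~\ref{lift} we get $i<j$ with $\pi_i\le\pi_j$, a contradiction.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{wqo}.}
By Lemma~\ref{paths} the set of all labels is well-quasi-ordered. By Kruskal's theorem and Lemma~\ref{lift}, so are the patterns with one tree. Homomorphisms from the trees of $S$ to distinct trees of $T$, taken in increasing order, combine to a homomorphism from $S$ to $T$. Hence Higman's theorem shows that all patterns are well-quasi-ordered, and Theorem~\ref{class} transfers this to definable orders.

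If $M$ is non-standard, take $a\in M$ greater than all natural numbers. The intervals $[0,a-k]$, $k\in\NN$, form a bad sequence: for each formula, the assertion that it never embeds a bounded interval into a shorter one is true in $\ZZ$, and therefore in $M$.
\qed

\begin{corollary}
Let $\mathcal C$ be any class of definable linear orders that is closed downwards under $\emb$. There are finitely many definable orders $F_1,\ldots,F_r$ such that $L\in\mathcal C$ iff no $F_i$ embeds definably into $L$. In particular, membership in $\mathcal C$ is decidable.
\end{corollary}
\begin{proof}
By Theorem~\ref{wqo}, the complement of $\mathcal C$ has finitely many minimal elements up to $\approx$, and each of its elements lies above one of them. Now use part~3 of Theorem~\ref{class}.
\qed\end{proof}

Patterns do not determine orders up to isomorphism. For instance, $\sum_{x\in\NN}(\NN+(-\NN))$ and $\sum_{x\in\NN}((-\NN)+\NN)$ are $\approx$-equivalent, but only the first has a least element. Schemes do retain the isomorphism type, but we do not know how to compare them.

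\begin{question}
Is it decidable whether two linear orders definable in $(\ZZ;<,+)$ are isomorphic, or whether they are definably isomorphic?
\end{question}

\end{document}
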